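\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\less}{\vartriangleleft}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\ind}[3]{#1\perp #2\mid #3}
\newcommand{\defn}[1]{\textsl{#1}}
\newcommand{\para}[1]{\medskip\noindent\underline{#1}}

\title{Quotientopes, slender posets, and Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

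\begin{document}

\begin{abstract}
A quotientope is a polytope whose graph is the Hasse diagram of a lattice quotient of the weak order on permutations.
We prove that every quotientope of dimension at least two has a Hamilton cycle, which settles a problem left open by Hoang and M\"utze.
We first recognize quotient fans by a local condition on their vertex posets.
We then show that one part of this condition, which we call slenderness, already forces a Hamilton cycle.
This also gives Hamilton cycles for the quotients of acyclic reorientation lattices and for the hypergraphic polytopes in which the zigzag method was known to give Hamilton paths.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\para{Quotientopes.}
A lattice congruence of the weak order partitions the permutations of~$[n]$ into intervals.
Gluing the chambers of the braid fan in each class produces a complete fan, the \defn{quotient fan}~\cite{Rea05}.
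It is the normal fan of a polytope, the \defn{quotientope}~\cite{PS19}, whose graph is the Hasse diagram of the quotient lattice.
Permutahedra, cubes, associahedra and permutreehedra~\cite{PP18} all arise in this way.

\para{Hamilton paths and cycles.}
The permutahedron has a Hamilton cycle by the Steinhaus--Johnson--Trotter algorithm, and the associahedron has one by~\cite{Luc87,HN99}.
Using the zigzag method of~\cite{HHMW22}, Hoang and M\"utze~\cite{HM21} proved that every quotientope has a Hamilton \emph{path}.
The method lists the objects of size~$n-1$, and sweeps the letter~$n$ through them, alternately forwards and backwards.
When the list has odd length, the last sweep ends on the wrong side and the path does not close.
Whether a Hamilton cycle always exists was left open in~\cite{HM21}.

Later work enlarged the scope of the method.
It gives Hamilton paths for hypergraphs with a hyperfect elimination order and for quotients of certain acyclic reorientation lattices~\cite{CHMMM23}, and more generally for quotients of lattices of regions of supersolvable arrangements~\cite{BCMMM25}.
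Cycles are known for supersolvable arrangements when no quotient is taken~\cite{SSW93,BCMMM25,KSSW25}, and for graph associahedra~\cite{MP15}.
Very recently, Backman, Hoang and Poliakova~\cite{BHP26} obtained cycles for $2$-associahedra, by locating \defn{phase-switching edges} that repair the parity.
To our knowledge, the problem for quotientopes has remained open.
We solve it.

\begin{theoremA}
\label{thm:A}
For every lattice congruence of the weak order on the permutations of~$[n]$ with at least three classes, the Hasse diagram of the quotient has a Hamilton cycle.
Equivalently, every quotientope of dimension at least two is Hamiltonian.
\end{theoremA}

\para{Slender posets.}
Each maximal cone of a fan coarsening the braid fan is described by a poset on~$[n]$, its \defn{vertex poset}~\cite{PRW08}.
Theorem~\ref{thm:B} below is modeled on the work of Bastidas, G\'elinas, Pilaud, Poullot, Sack and Tzanaki~\cite{BGPPST26}.
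They recognize the deformations of the associahedron by a condition on each vertex poset separately, namely that it is a Tamari interval poset.
They also detect forbidden patterns in vertex posets through permutations in which a few chosen letters are consecutive.
We apply both ideas to quotient fans.

We call a poset on~$[n]$ \defn{slender} if each node~$v$ has at most one lower cover and at most one upper cover among the nodes smaller than~$v$ as integers.
It is \defn{doubly slender} if the same also holds among the nodes larger than~$v$.

\begin{theoremA}[Section~\ref{sec:posets}]
\label{thm:B}
A fan coarsening the braid fan is a quotient fan of the weak order if and only if all its vertex posets are doubly slender weak order interval posets.
\end{theoremA}

Theorem~\ref{thm:A} follows from the forward direction of Theorem~\ref{thm:B} and the next statement, in which lattices no longer appear.

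\begin{theoremA}[Section~\ref{sec:cycles}]
\label{thm:C}
If a fan coarsening the braid fan has at least three maximal cones and all its vertex posets are slender, then its graph has a Hamilton cycle.
\end{theoremA}

For hypergraphs, slenderness amounts to the \defn{unique parent-child property} of~\cite{CHMMM23}.
Theorem~\ref{thm:C} thus also replaces paths by cycles in the two families studied there.
The first includes the skeletal digraphs, for which the Hamiltonicity question was raised by Pilaud~\cite{Pil24}.

\begin{corollaryA}[Propositions~\ref{prop:peo} and~\ref{prop:hyperfect}]
\label{coro:D}
The following graphs have a Hamilton cycle as soon as they have three vertices:
\begin{enumerate}[(i)]
\item the Hasse diagram of any lattice quotient of the acyclic reorientation lattice of a peo-consistent digraph,
\item the graph of the hypergraphic polytope of any hypergraph in hyperfect elimination order.
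\end{enumerate}
\end{corollaryA}

\para{Rails and ladders.}
Forgetting the node~$n$ decomposes the graph into paths, called rails, and adjacent rails form ladders (Section~\ref{sec:ladders}).
This picture appears in~\cite{HM21}.
When a ladder has no hexagon and an even number of cells, it is phase-switching, and we repair the parity exactly as in~\cite[Lem.~11 \& 12]{BHP26}.
However, such a ladder need not exist.
The new point is that its absence forces every ladder along the cycle to contain a square.
We can then abandon the zigzag, cover the graph by disjoint cycles, and join them along squares, a classical operation also used in~\cite{MP15}.

\section{Preliminaries}

\subsection{Vertex posets}

We write permutations as words.
The \defn{braid fan} has one chamber $\{x\in\R^n \mid x_{\sigma_1}\le\dots\le x_{\sigma_n}\}$ for each permutation~$\sigma$.
A \defn{coarsening} is a complete fan~$\F$ in~$\R^n$ whose maximal cones are unions of chambers.

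For a poset~$X$ on~$[n]$, we denote by~$\less$ its strict order and by~$\Lin(X)$ its set of linear extensions.
The symbol~$<$ is kept for numbers.
We set
\[
C_X := \{x\in\R^n \mid x_a\le x_b \text{ for all } a\less b\}.
\]
We use the following facts from~\cite[Sect.~3]{PRW08}.
Each maximal cone of a coarsening~$\F$ is~$C_X$ for a unique poset~$X$, called a \defn{vertex poset} of~$\F$.
The sets~$\Lin(X)$ partition the permutations.
The facets of~$C_X$ are its intersections with the hyperplanes~$x_a=x_b$, for the cover relations~$a\less b$ of~$X$.

The \defn{graph}~$G(\F)$ joins two vertex posets when their cones share a facet, also called a \defn{wall}.
If~$\F$ is the normal fan of a polytope, this is the graph of the polytope.
An edge has \defn{label}~$\{a,b\}$ if its wall lies in~$x_a=x_b$.
Note that \emph{the edges at a given vertex have distinct labels}.

A set~$S$ is \defn{convex} in~$X$ if~$a\less b\less c$ and~$a,c\in S$ imply~$b\in S$.
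In that case, the covers of the restriction~$X|_S$ are covers of~$X$.

\begin{lemma}
\label{lem:consecutive}
Let~$X$ be a vertex poset of a coarsening.
\begin{enumerate}[(i)]
\item A set~$S$ is convex in~$X$ if and only if its letters are consecutive in some~$UwW\in\Lin(X)$, where~$w$ is an ordering of~$S$.
For any other ordering~$w'$ of~$S$, we then have~$Uw'W\in\Lin(X)$ if and only if~$w'\in\Lin(X|_S)$.
\item If~$a\less b$ is a cover, then all permutations~$UbaW$ with~$UabW\in\Lin(X)$ are linear extensions of the same vertex poset.
\end{enumerate}
\end{lemma}

\begin{proof}
If~$S$ is convex, list first the nodes outside~$S$ that lie below a node of~$S$, then~$S$, then the rest.
The other claims of~(i) are immediate.
In~(ii), the chamber of~$UbaW$ has a facet inside the facet~$x_a=x_b$ of~$C_X$, and this facet is shared with exactly one other maximal cone.
\end{proof}

We say that~$X$ is a \defn{weak order interval poset} if~$a\less c$ implies~$a\less b$ or~$b\less c$, for every integer~$b$ strictly between~$a$ and~$c$.
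This holds if and only if~$\Lin(X)$ is an interval of the weak order~\cite[Thm.~6.8]{BW91}.

\subsection{Lattice quotients}

Let~$D$ be an acyclic digraph on~$[n]$.
Its \defn{acyclic reorientations} are ordered by inclusion of their sets of reversed arcs.
A permutation defines a reorientation by directing each arc towards its later letter.
This identifies the reorientations with the regions of the arrangement of hyperplanes~$x_a=x_b$, for the arcs~$ab$ of~$D$.

The digraph~$D$ is \defn{peo-consistent}~\cite{CHMMM23} if, up to relabeling, the neighbors of each node~$v$ in~$[v-1]$ form a clique and~$v$ is a source or a sink of~$D|_{[v]}$.
We always assume such a labeling.
The reorientations then form a lattice~\cite{Pil24,CHMMM23}.
The tournament with arcs~$a\to b$ for all~$a<b$ is peo-consistent, and its lattice is the weak order.

\begin{theorem}[{\cite[Sect.~5]{Rea05}}]
\label{thm:Reading}
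Suppose that the acyclic reorientations of~$D$ form a lattice, and let~$\equiv$ be a lattice congruence.
The unions of the regions in each class are the maximal cones of a complete fan~$\F_\equiv$, and~$G(\F_\equiv)$ is the Hasse diagram of the quotient lattice.
\end{theorem}

For the backward direction of Theorem~\ref{thm:B}, we need the description of congruences by arcs.
An \defn{arc} is a triple~$(a,c,A)$ with~$a<c$ and~$A\subseteq{]a,c[}$.
Its \defn{subarcs} are the arcs~$(a',c',A\cap{]a',c'[})$ with~$a\le a'<c'\le c$.

\begin{theorem}[\cite{Rea15}, see also \cite{PS19}]
\label{thm:arcs}
For any set~$\mathcal A$ of arcs closed under subarcs, there is a lattice congruence of the weak order in which~$UacW\equiv UcaW$ (with~$a<c$) if and only if~$(a,c,U\cap{]a,c[})\notin\mathcal A$.
\end{theorem}

\section{Vertex posets of quotient fans}
\label{sec:posets}

In this section, we prove Theorem~\ref{thm:B}.
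Only Section~\ref{subsec:necessity} is needed for Hamiltonicity.

\subsection{Necessity}
\label{subsec:necessity}

As in~\cite[Sect.~3.1]{BGPPST26}, we examine a pattern by making its letters consecutive.

\begin{lemma}
\label{lem:fork}
In the setting of Theorem~\ref{thm:Reading}, let~$a\ne b$ be two upper covers, or two lower covers, of a node~$v$ in a vertex poset~$X$ of~$\F_\equiv$.
Then~$a$ and~$b$ are neighbors of~$v$ in~$D$.
If moreover~$a$ and~$b$ are adjacent in~$D$, then~$v$ is neither the source nor the sink of the triangle~$D|_{\{a,b,v\}}$.
\end{lemma}

\begin{proof}
We treat upper covers, the other case being symmetric.
The set~$\{a,b,v\}$ is convex.
By Lemma~\ref{lem:consecutive}\,(i), there are words~$U,W$ such that, among the six permutations~$UwW$, exactly~$UvabW$ and~$UvbaW$ belong to~$\Lin(X)$.
Since~$UvabW$ and~$UavbW$ lie in different classes, they define different reorientations, so~$v$ and~$a$ are adjacent.
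The same holds for~$v$ and~$b$.

Suppose that~$a$ and~$b$ are adjacent, and that~$v$ is the source or the sink of~$D|_{\{a,b,v\}}$.
The six permutations define all the acyclic reorientations that have some fixed directions outside the triangle.
These form an interval of the lattice, which is a hexagon with two chains~$\hat0\prec x\prec x'\prec\hat1$ and~$\hat0\prec y\prec y'\prec\hat1$.
On the triangle, $\hat0$ agrees with~$D$ and~$\hat1$ is its reverse, so~$v$ is the source in one of them.
Hence the class of~$X$ contains~$\hat0$ or~$\hat1$, together with one of its neighbors.
By duality, we can assume that it contains~$\hat0$ and~$x$.
Then
\[
y=\hat0\vee y\equiv x\vee y=\hat1,
\qquad\text{and thus}\qquad
x'=x'\wedge\hat1\equiv x'\wedge y=\hat0.
\]
The class of~$X$ therefore contains three of the six reorientations, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:peo}
If~$D$ is peo-consistent, then all vertex posets of~$\F_\equiv$ are slender.
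For the weak order, they are doubly slender weak order interval posets.
\end{proposition}

\begin{proof}
Two neighbors~$a,b<v$ of~$v$ are adjacent, and~$v$ is the source or the sink of their triangle.
So Lemma~\ref{lem:fork} gives slenderness.
For the weak order, the same argument applies to~$a,b>v$.
Finally, the classes of a congruence of a finite lattice are intervals.
\end{proof}

\subsection{Sufficiency}

Fix a coarsening~$\F$ whose vertex posets are doubly slender weak order interval posets.
We write~$\ind{a}{c}{U}$ when~$UacW$ and~$UcaW$ are linear extensions of the same vertex poset.

This only depends on the set of letters of~$U$, as is well known.
Indeed, suppose that~$UacW$ and~$UcaW$ belong to~$\Lin(Z)$, and that~$U'acW'\in\Lin(X)$, where~$U'$ and~$W'$ are reorderings of~$U$ and~$W$.
Let~$z$ have coordinates~$0$ on~$U$, $1$ at~$a$, $3$ at~$c$, and~$4$ on~$W$.
Let~$z'$ be obtained by exchanging~$z_a$ and~$z_c$.
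Both points lie in~$C_Z$, and their midpoint lies in the face~$C_X\cap C_Z$ of~$C_Z$.
Hence~$z'\in C_X$, so~$a\not\less c$ in~$X$ and~$U'caW'\in\Lin(X)$.

\begin{lemma}
\label{lem:three}
Let~$p<q<r$, and let~$U$ avoid these three letters.
\begin{enumerate}[(i)]
\item $\ind pqU$ is equivalent to~$\ind pq{U\cup\{r\}}$, and~$\ind qrU$ is equivalent to~$\ind qr{U\cup\{p\}}$.
\item If~$\ind pqU$ or~$\ind qrU$, then~$\ind prU$ and~$\ind pr{U\cup\{q\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit~$U$ and~$W$ from the permutations, and use Lemma~\ref{lem:consecutive}\,(i) throughout.
Our hypothesis on~$\F$ is invariant under reversing all words, and under the relabeling~$i\mapsto n+1-i$.

For~(i), these symmetries leave one implication to prove.
Assume that~$rpq$ and~$rqp$ belong to~$\Lin(X)$, so that~$p$ and~$q$ are incomparable.
If~$r\less p$, then~$r\less q$ since~$X$ is a weak order interval poset.
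So~$p$ and~$q$ both cover~$r$, against slenderness.
Thus~$p$ is incomparable to both~$q$ and~$r$.
If~$q$ and~$r$ are incomparable too, then~$pqr$ and~$qpr$ belong to~$\Lin(X)$.
Otherwise~$r\less q$ is a cover, and~$prq$ and~$rqp$ belong to~$\Lin(X)$.
By Lemma~\ref{lem:consecutive}\,(ii), $pqr$ and~$qrp$ extend a common vertex poset, and then so does~$qpr$.
In both cases, $\ind pqU$.

For~(ii), it suffices by~(i) and word reversal to prove~$\ind prU$.
Suppose that it fails.
In the vertex poset extended by~$prq$, we have a cover~$p\less r$, and thus~$p\less q$.
As~$q$ and~$r$ cannot both cover~$p$, we get~$r\less q$.
So~$\ind qr{U\cup\{p\}}$ fails.
The same argument for~$rpq$ shows that~$\ind pq{U\cup\{r\}}$ fails.
By~(i), this contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The forward direction is Proposition~\ref{prop:peo}.
Conversely, by Lemma~\ref{lem:three}\,(i), the relation~$\ind acU$ for~$a<c$ only depends on the arc~$(a,c,U\cap{]a,c[})$.
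Let~$\mathcal A$ be the set of arcs for which it fails.
Take~$(a,c,A)\in\mathcal A$ and~$a<b<c$.
Lemma~\ref{lem:three}\,(ii) with~$U=A\ssm\{b\}$ shows that the subarcs with endpoints~$a,b$ and~$b,c$ belong to~$\mathcal A$.
So~$\mathcal A$ is closed under subarcs, and Theorem~\ref{thm:arcs} provides a congruence~$\equiv$.
The fans~$\F$ and~$\F_\equiv$ glue the same pairs of adjacent chambers, hence they coincide.
\end{proof}

\section{Rails and ladders}
\label{sec:ladders}

In this section, $n\ge2$ and~$\F$ is a coarsening in which the node~$n$ is \defn{thin}: it has at most one lower cover and at most one upper cover in each vertex poset.
We write~$\bar X:=X|_{[n-1]}$, and we denote the points of~$\R^n$ by~$(y,t)$ with~$y\in\R^{n-1}$.

\subsection{Rails}

\begin{lemma}
\label{lem:rails}
The posets~$\bar X$ are the vertex posets of a coarsening~$\bar\F$ in~$\R^{n-1}$.
Moreover:
\begin{enumerate}[(i)]
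\item Each vertex poset~$Y$ of~$\bar\F$ has a chain~$c_1\less\dots\less c_k$ such that the vertex posets of~$\F$ restricting to~$Y$ form a path~$X_0,\dots,X_k$ in~$G(\F)$, with
\[
C_{X_i}=\{(y,t)\mid y\in C_Y,\ y_{c_i}\le t\le y_{c_{i+1}}\}.
\]
Here~$y_{c_0}:=-\infty$ and~$y_{c_{k+1}}:=+\infty$.
\item Either~$k\ge1$ for all~$Y$, or~$k=0$ for all~$Y$ and~$G(\F)\simeq G(\bar\F)$.
\item The vertex posets of~$\F$ are all slender if and only if those of~$\bar\F$ are.
\end{enumerate}
\end{lemma}

\begin{proof}
Let~$\ell$ and~$u$ be the lower and upper covers of~$n$ in~$X$.
Then
\[
C_X=\{(y,t)\mid y\in C_{\bar X},\ y_\ell\le t\le y_u\},
\]
where a bound is dropped if the cover does not exist.
If both exist then~$\ell\less u$, so~$C_X$ always projects onto~$C_{\bar X}$.

If~$u$ exists, the corresponding facet is~$\{(y,y_u)\mid y\in C_{\bar X}\}$.
In the vertex poset~$X'$ across this facet, $u$ is the lower cover of~$n$, and the same facet projects onto~$C_{\bar X'}$.
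Hence~$\bar X'=\bar X$.
Repeating this step upwards and downwards follows a chain of~$Y:=\bar X$, so it stops.
It produces a path as in~(i), whose cones cover~$C_Y\times\R$.
Every other maximal cone has its interior outside~$C_Y\times\R$.
This proves~(i), and shows that the distinct cones~$C_Y$ cover~$\R^{n-1}$ with disjoint interiors.

To see that they form a fan, consider the last cones~$C$ and~$C'$ of the paths above~$Y$ and~$Y'$.
Both contain~$(0,1)$, and~$C\cap C'$ projects onto~$C_Y\cap C_{Y'}$.
Since~$C\cap C'$ is a face of~$C$ containing~$(0,1)$, it is obtained by making tight some inequalities of~$C_Y$ only.
Its projection is thus a face of~$C_Y$.

For~(ii), note that~$k=0$ if and only if the cones above~$Y$ contain the line~$\{0\}\times\R$, and that all cones of a fan have the same lineality space.

For~(iii), a cover of~$X$ not involving~$n$ is a cover of~$\bar X$.
Conversely, a cover of~$Y$ is a cover of~$X_k$, since~$n$ is maximal in~$X_k$.
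\end{proof}

We call~$X_0,\dots,X_k$ the \defn{rail} of~$Y$, with \defn{bottom}~$X_0$ and \defn{top}~$X_k$.
We call the word~$c_1\cdots c_k$ the \defn{chain} of~$Y$.
Its letters correspond to the edges of the rail.

\subsection{Ladders}

We assume here that all rails have at least one edge.

\begin{lemma}
\label{lem:ladders}
Let~$Y$ and~$Y'$ be joined in~$G(\bar\F)$ by an edge with label~$\{a,b\}$.
Their rails are joined in~$G(\F)$ by~$s+1$ disjoint edges, for some~$s\ge1$.
These edges meet both rails in the same order, the first joins the bottoms, and the last joins the tops.
Two consecutive ones bound a \defn{cell}, which has one \defn{side} on each rail.
Moreover:
\begin{enumerate}[(i)]
\item All cells are squares, except at most one, each of whose sides has one or two edges.
\item The rail of~$Y$ contains a side with two edges if and only if the chain of~$Y$ contains both~$a$ and~$b$. The same holds for~$Y'$.
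\item If some cell is a hexagon, then the chain of~$Y'$ is obtained from that of~$Y$ by exchanging~$a$ and~$b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose~$y$ in the relative interior of the wall~$C_Y\cap C_{Y'}$, with no equal coordinates other than~$y_a=y_b$.
Let~$t_1<\dots<t_s$ be the distinct values among~$y_{c_1}\le\dots\le y_{c_k}$.

If~$y_{c_i}<t<y_{c_{i+1}}$, then~$C_{X_i}$ is a half-space bounded by~$x_a=x_b$ near~$(y,t)$.
So~$(y,t)$ lies in the relative interior of a wall of~$\F$.
If~$t=y_{c_i}$, then two independent inequalities of~$C_{X_i}$ are tight at~$(y,t)$, so this point lies in a cone of~$\F$ of codimension at least two.
The values~$t_1,\dots,t_s$ are thus determined by~$\F$ and~$y$, and we get the same values from the chain of~$Y'$.

Each of the~$s+1$ components of~$\R\ssm\{t_1,\dots,t_s\}$ therefore gives a wall between a cone of the rail of~$Y$ and a cone of the rail of~$Y'$.
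These are the required edges.
The side of the $j$-th cell on the rail of~$Y$ has one edge for each letter~$c$ of its chain with~$y_c=t_j$, and similarly for~$Y'$.
As~$a$ and~$b$ are the only letters with equal coordinates, this proves~(i) and~(ii).
It also shows that the two chains have the same letters outside~$\{a,b\}$, in the same order.
Since~$a$ and~$b$ are ordered oppositely in~$Y$ and~$Y'$, we get~(iii).
\end{proof}

The~$s+1$ edges are the \defn{rungs}.
Together with the two rails, they form the \defn{ladder} of the edge~$YY'$.
We call a ladder \defn{plain} if it has no hexagonal cell.
The even case of the next lemma is~\cite[Lem.~12]{BHP26}.

\begin{lemma}
\label{lem:snake}
A plain ladder with~$s$ cells has a spanning path from the bottom of a rail to the top of a rail.
These two rails are distinct if~$s$ is even, and equal if~$s$ is odd.
\end{lemma}

\begin{proof}
Take all rungs and one side of each cell, changing rail from each cell to the next.
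There are two ways to alternate.
If there is a pentagon, choose the one that uses its side with two edges.
The result is a path through all vertices.
It starts on the rail not used in the first cell, and ends on the rail not used in the last cell.
\end{proof}

\begin{example}
\label{exm:associahedron}
For the $3$-dimensional associahedron, $G(\bar\F)$ is a pentagon, and the successive chains are~$123$, $23$, $3$, $3$, $13$.
The five ladders are plain, with~$2,1,1,1,2$ cells.
For the product of a pentagon with a segment, where the segment carries the node~$n$, each of the five ladders is a single square.
These two polytopes illustrate Cases~2 and~3 in the proof below.
\end{example}

\section{Hamilton cycles}
\label{sec:cycles}

We call a graph \defn{good} if it has a Hamilton cycle or has at most two vertices.

\subsection{Lifting a cycle}

\begin{theorem}
\label{thm:lifting}
Let~$\F$ be a coarsening in which the node~$n$ is thin.
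If~$G(\bar\F)$ is good, then~$G(\F)$ is good.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rails}\,(ii), we can assume that all rails have an edge.
If~$G(\bar\F)$ has one vertex, then this vertex is the antichain, so its rail has only two vertices.
If~$G(\bar\F)$ has two vertices, then the two rails and the two extreme rungs form a Hamilton cycle.

Let now~$Y_1,\dots,Y_m$ be a Hamilton cycle of~$G(\bar\F)$, with~$m\ge3$, and let~$R_i$ be the rail of~$Y_i$.
From now on, \emph{ladder} means the ladder of an edge of this cycle.

\para{Case 1: $m$ is even.}
Traverse~$R_1,\dots,R_m$ alternately downwards and upwards, using the extreme rungs to change rail.
We start at the top of~$R_1$ and end at the top of~$R_m$, so the path closes.

\para{Case 2: $m$ is odd and some plain ladder has an even number of cells.}
By Lemma~\ref{lem:snake}, after rotating and possibly reversing the cycle, this ladder has a spanning path from the bottom of~$R_{m-1}$ to the top of~$R_m$.
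Traverse~$R_1,\dots,R_{m-2}$ as in Case~1.
As~$m-2$ is odd, we end at the bottom of~$R_{m-2}$.
Move to the bottom of~$R_{m-1}$, follow the spanning path, and return to the top of~$R_1$.

\para{Case 3: $m$ is odd and every plain ladder has an odd number of cells.}
We make two observations.

First, \emph{some ladder is plain}.
Otherwise, by Lemma~\ref{lem:ladders}\,(iii), the chain of~$Y_1$ would return to itself after~$m$ transpositions, which is impossible for odd~$m$.

Second, \emph{every ladder has a square cell}.
Otherwise, some ladder consists of a single pentagon or hexagon.
One of its rails, say~$R_i$, then has exactly two edges.
By Lemma~\ref{lem:ladders}\,(ii), the two letters of the chain of~$Y_i$ form the label of the corresponding edge of the cycle.
The other edge of the cycle at~$Y_i$ has a different label.
By Lemma~\ref{lem:ladders}\,(ii) again, each cell of its ladder has a single edge on~$R_i$.
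That ladder is therefore plain with exactly two cells, which is excluded in Case~3.

By the first observation and Lemma~\ref{lem:snake}, after rotating and possibly reversing the cycle, the ladder between~$R_{m-1}$ and~$R_m$ has a spanning path~$Q$ from the bottom to the top of~$R_{m-1}$.
Set~$h:=(m-1)/2$, and define cycles~$Z_1,\dots,Z_h$ as follows:
\begin{itemize}
\item for~$j<h$, the cycle~$Z_j$ consists of~$R_{2j-1}$, $R_{2j}$ and the two extreme rungs between them,
\item the cycle~$Z_h$ consists of~$R_{m-2}$, the path~$Q$, and the two extreme rungs between~$R_{m-2}$ and~$R_{m-1}$.
\end{itemize}
These cycles partition the vertices of~$G(\F)$, and they contain all edges of~$R_1,\dots,R_{m-2}$.

For each~$j<h$, choose a square cell between~$R_{2j}$ and~$R_{2j+1}$, using the second observation.
One of its sides belongs to~$Z_j$ and the other to~$Z_{j+1}$.
For~$j=1,\dots,h-1$ in turn, replace these two sides by the two rungs of the square.
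The deleted edges lie on pairwise distinct rails, so each is still present when its turn comes.
Step~$j$ thus joins~$Z_{j+1}$ to the cycle built so far, and we end with a Hamilton cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We show by induction on~$n$ that~$G(\F)$ is good, the case~$n=1$ being trivial.
Slenderness makes the node~$n$ thin, and passes to~$\bar\F$ by Lemma~\ref{lem:rails}\,(iii).
We conclude by Theorem~\ref{thm:lifting}.
\end{proof}

Theorem~\ref{thm:A} and Corollary~\ref{coro:D}\,(i) now follow from Theorem~\ref{thm:Reading} and Proposition~\ref{prop:peo}.

\subsection{Hypergraphic polytopes}

The \defn{hypergraphic polytope} of a hypergraph~$\HH$ on~$[n]$ is the Minkowski sum of the simplices~$\operatorname{conv}\{e_a\mid a\in A\}$ over~$A\in\HH$.
Its inner normal fan~$\F_\HH$ is a coarsening.
The vertex poset extended by a permutation~$\sigma$ is the transitive closure of the relations~$a\less b$, where~$a\ne b$ lie in a hyperedge whose first letter in~$\sigma$ is~$a$~\cite{BBM19}.

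\begin{definition}[\cite{CHMMM23}]
A hypergraph~$\HH$ is in \defn{hyperfect elimination order} if the following holds.
For any hyperedges~$A,B$ (possibly equal) with the same largest element~$v$, and any distinct~$a\in A\ssm\{v\}$ and~$b\in B\ssm\{v\}$, there is~$K\in\HH$ with~$\{a,b\}\subseteq K\subseteq(A\cup B)\ssm\{v\}$.
\end{definition}

The next statement is essentially contained in~\cite{CHMMM23}, and we include a short proof.
With Theorem~\ref{thm:C}, it gives Corollary~\ref{coro:D}\,(ii).

\begin{proposition}
\label{prop:hyperfect}
If~$\HH$ is in hyperfect elimination order, then all vertex posets of~$\F_\HH$ are slender.
\end{proposition}

\begin{proof}
Suppose that~$n$ has two lower covers~$a,b$ in a vertex poset~$X$.
They are the minima in~$X$ of two hyperedges~$A,B$ containing~$n$.
Choose~$UabnW\in\Lin(X)$ by Lemma~\ref{lem:consecutive}\,(i).
Then~$A$ and~$B$ avoid~$U$, and so does the hyperedge~$K$ given by the definition.
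Hence~$a$ is the first letter of~$K$ and~$a\less b$, a contradiction.
If~$a,b$ are two upper covers, then~$n$ is the minimum of hyperedges~$A\ni a$ and~$B\ni b$.
The same argument applies to~$UnabW$, because~$n\notin K$.

So~$n$ is thin.
Looking at the permutations that start with~$n$, we see that~$\bar\F_\HH$ is the fan of the hyperedges not containing~$n$.
These are again in hyperfect elimination order, and we conclude by induction and Lemma~\ref{lem:rails}\,(iii).
\end{proof}

\begin{example}
Let all hyperedges of~$\HH$ be intervals, as in~\cite{BGPPST26}.
If~$[i,j]\in\HH$ and~$j\ge i+2$ imply~$[i,j-1]\in\HH$, then~$\HH$ is in hyperfect elimination order, with~$K=(A\cup B)\ssm\{v\}$.
The corresponding deformed associahedra are thus Hamiltonian in dimension at least two.
\end{example}

\subsection{Beyond slender posets?}

Of the two conditions in Theorem~\ref{thm:B}, the interval condition alone does not give a Hamilton cycle.

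\begin{example}
Consider the $4$-cycle with edges~$13$, $14$, $23$, $24$.
Any integer between the endpoints of an edge is adjacent to one of them.
So the vertex posets of its graphical zonotope satisfy the interval condition for cover relations, hence for all relations.
However, this zonotope is the rhombic dodecahedron, whose graph is bipartite with parts of sizes~$6$ and~$8$.
\end{example}

In a Tamari interval poset, each node has at most one smaller lower cover~\cite[Lem.~3.8]{BGPPST26}.
All deformed associahedra thus satisfy one half of slenderness.
Our proof needs both halves, since otherwise rails are replaced by trees.

\begin{problem}
Is a deformed permutahedron of dimension at least two Hamiltonian as soon as each node of each vertex poset has at most one smaller lower cover?
\end{problem}

Finally, Lemma~\ref{lem:ladders}\,(i) is specific to the braid fan: in type~$B$, a ladder can have two cells that are not squares.
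Our argument therefore does not decide whether the Hamilton paths of~\cite{BCMMM25} can be replaced by cycles for all supersolvable arrangements.

\end{document}
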